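\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbb{I}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\bX}{{\bf X}}
\newcommand{\bM}{{\bf M}}
\newcommand{\bK}{{\bf K}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cA}{{\cal A}}

\title{On optimal weights for the analysis of nested case-control studies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Nested case-control (NCC) studies are often reused to describe the distribution of exposures in the originating cohort, and inverse probability weights behave poorly for this purpose. We determine why, and what the best possible analysis is. When censoring can occur shortly after entry, weights based on any consistent estimate of the inclusion probabilities fail to converge at the rate $n^{-1/2}$. If censoring may depend on the exposures, no estimator reaches that rate: the minimax rate is $(\log n/n)^{1/2}$ when the disease hazard is positive at entry, and $n^{-1/(k+1)}$ when it grows like $t^{k-1}$, $k>1$. If censoring is independent, the obstacle disappears, provided inverse probability weights are abandoned. We show how to threshold weights without creating bias, through an identity that holds in finite samples for any matching rule. We then derive the least variable valid weights. They are bounded and, unlike inverse probability weights, they increase with the length of follow-up. Finally, we construct a single set of weights that attains the semiparametric efficiency bound for all bounded cohort means, and hence for correlations, regression coefficients and conditional survival probabilities. This result accounts for the dependence created by risk-set sampling and needs no model for the exposures or the disease.
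\end{abstract}

\section{Introduction}

Nested case-control (NCC) studies measure expensive exposures on the cases of a cohort and on a few matched controls drawn from the risk set of each case \cite{thomas,bgl}. They are designed for hazard ratios, but the measurements are routinely reused to estimate absolute risks, to study secondary outcomes \cite{kimkaplan}, and to describe how exposures relate to each other. Such analyses break the matching and weight each participant by the inverse of an inclusion probability. This probability is either computed from the design, which gives the Kaplan-Meier (KM) weights of Samuelsen \cite{samuelsen}, or estimated by local averaging \cite{chen} or by a generalized additive model (GAM) \cite{stoer13,stoer16}.

L\'opez-Nieto-Veitch et al.\ \cite{source} recently compared KM- and GAM-weights under a directed acyclic graph in which censoring has no causes among the other variables. They left two questions open. The first is how to decide which weights are best. The second concerns functionals of the distribution of exposures, such as correlations. For these, weighted estimates were highly variable, in line with an earlier warning \cite{stoer16}, and thresholding the weights reduced the variance at the risk of bias.

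Existing theory does not settle these questions. Large-sample results for KM-weights \cite{samuelsen,caizheng} and efficient estimators for NCC studies \cite{scheike,zenglin} concern the disease outcome, and likelihood analyses such as \cite{saarela} rest on parametric models. The usual efficiency theory for two-phase sampling \cite{rrz,nan} takes selection probabilities to be bounded away from zero. In an NCC study they tend to zero with the length of follow-up.

In the present work we answer both questions for estimands that are smooth functions of cohort means. First, we show that the poor behaviour of inverse probability weights is a failure of the rate of convergence, and we find the best rate that any method can achieve when censoring is unrestricted (Theorem~\ref{th:limit}). Second, under independent censoring, we show that the weight removed by thresholding can be passed on to subjects with longer follow-up so that no bias is created (Theorem~\ref{th:pass}), and we derive the least variable weights of all (Theorem~\ref{th:riccati}). Our main result, Theorem~\ref{th:eff}, gives one set of weights that no estimator can improve on asymptotically, whichever cohort mean is of interest.

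Several ideas are borrowed. Slow rates caused by small selection probabilities are familiar from the estimation of treatment effects \cite{khantamer,mawang}. Passing the mass of a censored subject to those still at risk is due to Efron \cite{efron}. The description of efficient influence functions as residuals from a space of mean-zero functions, including censoring martingales, is due to Robins, Rotnitzky and Zhao \cite{rr,rrz}. Our efficient weights are a form of calibration \cite{deville} on a growing number of moments \cite{newey}, and efficiency under dependent survey designs is studied in \cite{chiba}. To our knowledge, the four theorems below are new.

The rest of the paper is organized as follows. Section~\ref{sec:setting} introduces the design and a motivating example. Section~\ref{sec:limit} establishes the limits of inverse probability weights. Section~\ref{sec:weights} constructs the new weights, and Section~\ref{sec:conclusion} concludes. All proofs are in the Appendix.

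\section{Weighted analyses of NCC studies and motivating example}\label{sec:setting}

\subsection{NCC studies}

The cohort consists of $n$ independent copies of $(\bX,\bM,Y,C)$, where $\bX$ is a vector of exposures, $\bM$ a vector of matching factors, $Y$ the event time and $C$ the censoring time. Follow-up runs from $0$ to at most $\tau$, and we set $Y=\infty$ if no event occurs by $\tau$. Write
\[
U=(\bX,\bM,Y),\qquad T=\min(Y,C),\qquad D=\1(Y\le C),\qquad O=(\bM,T,D).
\]
The variable $O$ is recorded for everyone. A subject with $D=1$ is a \emph{case}. A nonevent is \emph{censored} if $T<\tau$ and is a \emph{survivor} if $T=\tau$. Let $\Delta=1$ for cases and survivors, and $\Delta=0$ otherwise. The target is $\psi=\E[\phi(U)]$ for a function $\phi$ with $|\phi|\le1$. We call $\psi$ an \emph{exposure mean} when $\phi$ depends only on $(\bX,\bM)$.

\begin{assumption}\label{as:model}
$C$ is independent of $U$, takes values in $(0,\tau]$, and has a bounded hazard $\lambda_C$ on $(0,\tau)$. Given $(\bX,\bM)$, $Y$ has a bounded hazard $\lambda(t\,|\,\bX,\bM)$ on $(0,\tau]$, whose integral over $(0,t)$ is bounded away from zero for each $t>0$.
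\end{assumption}

The independence of $C$ is the one in the graph of \cite{source}. Put $G(t)=\P(C\ge t)$, so that $G(\tau)>0$. Let $R_j(t)=\1(T_j\ge t)$ and $N_j(t)=\1(T_j\le t,\Delta_j=0)$, and let $R$ and $N$ be their sums over the cohort.

All cases are selected. For case $i$, a \emph{matching rule} specifies a set $\cR_i$ of other subjects at risk at $T_i$. The rule may depend in any way on the matching factors and on follow-up until $T_i$, so caliper and nearest-neighbor matching are both included. Then $\min(m,|\cR_i|)$ controls are drawn from $\cR_i$ at random without replacement, independently across cases. Let $S_j=1$ if subject $j$ is selected, in which case $\bX_j$ is observed.

\subsection{Inclusion probabilities}

Given the cohort data, the probability that subject $j$ is drawn as a control before time $t\le T_j$ is
\begin{equation}\label{eq:p}
p_j(t)=1-\prod_{i:\,D_i=1,\ T_i<t,\ j\in\cR_i}\Big(1-\frac{m}{|\cR_i|}\Big)_+ .
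\end{equation}
The inclusion probability is $p_j=p_j(T_j)$ for nonevents and $p_j=1$ for cases. The KM-weight is $S_j/p_j$, with $0/0=0$. Some of our results require these probabilities to stabilize.

\begin{assumption}\label{as:design}
There are constants $\alpha\in(0,1/2]$ and $\pi_0>0$, and a function $\pi(t,\bM)\le 1$ that is nondecreasing in $t$ and positive for $t>0$, such that $\pi(\tau,\bM)\ge\pi_0$ and
\[
\max_{j}\ \sup_{t\le T_j}|p_j(t)-\pi(t,\bM_j)|=O_\P(n^{-\alpha}).
\]
\end{assumption}

Lemma~\ref{lem:examples} in the Appendix verifies this in two settings. The first is \emph{fixed caliper matching}: $\cR_i$ contains the subjects at risk with $|\bM_j-\bM_i|\le\varepsilon$ component-wise, and the caliper around each possible value of $\bM$ has probability bounded away from zero. Category matching is the case $\varepsilon=0$. The second is matching within strata that shrink with $n$.

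Put $\pi_O=D+(1-D)\pi(T,\bM)$. Let $\E_Q$ denote expectation for a single subject who, given $(U,C)$, is selected with probability $\pi_O$. This law serves to express limits; the theorems on estimation concern the actual dependent design. An \emph{observable} variable is a function of $(O,S,S\bX)$.

\subsection{Motivating example: correlations between exposures in EPIC}

In an NCC study of endometrial cancer in the EPIC cohort, the authors of \cite{source} estimated 55 correlations between exposures that were also known for the full cohort. The sum of squared errors was $0.236$ with KM-weights and $0.288$ with GAM-weights, against $0.130$ for an unweighted analysis of the controls. Capping the GAM-weights at 100 brought it down to $0.139$. They attributed the instability to controls with short follow-up.

Such a subject has had few chances of selection, so its inverse probability weight is large. Under Assumption~\ref{as:model}, however, a subject censored at time $t$ has the same exposure distribution as anyone with the same matching factors who is still at risk at $t$. The latter subjects are later observed in large numbers, as cases or as controls. Inverse probability weights make no use of this.

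\section{Limits of inverse probability weights}\label{sec:limit}

We describe early follow-up by the following condition, where $k\ge1$ and $c,\kappa$ are positive constants:
\begin{equation}\label{eq:short}
\lambda_C(t)\ge c,\qquad c\,t^{k-1}\le\lambda(t\,|\,\bX,\bM)\le\kappa\,t^{k-1}\quad(0<t<\tau),\qquad \Var(\phi\,|\,\bM)\ge c.
\end{equation}
The value $k=1$ corresponds to a disease hazard that is positive at entry, and larger values to a Weibull hazard with shape $k$. Set
\[
\gamma_n=(\log n/n)^{1/2}\ \text{ if }k=1,\qquad \gamma_n=n^{-1/(k+1)}\ \text{ if }k>1.
\]
Let ${\cal P}$ be the set of all laws of $(\bX,O)$ that have the same distribution of $O$ as the true law. The cohort data alone cannot distinguish between them, and they allow censoring to depend on the exposures.

\begin{theorem}\label{th:limit}
Let $\psi$ be an exposure mean, and suppose that Assumption~\ref{as:model} and \eqref{eq:short} hold.
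\begin{enumerate}
\item[(i)] Suppose also that Assumption~\ref{as:design} holds. Let $\hat w_j$ be any weights computed from $O_1,\dots,O_n$ and the selection, such that $|\hat w_j\pi(T_j,\bM_j)-1|\le1/2$ for all but $o_\P(n)$ selected nonevents. Then
\[
\sqrt n\,\Big|\frac1n\sum_jS_j\hat w_j\phi_j-\psi\Big|\to\infty\quad\text{in probability}.
\]
\item[(ii)] There is $c'>0$ such that, for every matching rule, every estimator $\tilde\psi$ and all large $n$,
\[
\sup_{P\in{\cal P}}P\big(|\tilde\psi-\psi(P)|\ge c'\gamma_n\big)\ge1/4 .
\]
\item[(iii)] Under fixed caliper matching, the estimator with weights $S_j\min(1/p_j,\ n^{k/(k+1)})$ has mean absolute error $O(\gamma_n)$, uniformly over ${\cal P}$.
\end{enumerate}
\end{theorem}

Part (i) applies to KM-weights, to model-based weights that estimate the inclusion probabilities consistently, and to versions of both with a cap that tends to infinity. It holds although censoring is in fact independent. A better estimate of the inclusion probabilities therefore cannot cure the problem.

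Parts (ii) and (iii) show that thresholding is rate-optimal if nothing is assumed about censoring. For $k=3$ the best rate is only $n^{-1/4}$. The usual condition that $Y$ and $C$ be independent given $(\bX,\bM)$ does not help, because it places no restriction on the law of $(\bX,O)$ beyond the existence of hazards \cite{tsiatis}.

\section{Weights that use independent censoring}\label{sec:weights}

\subsection{Thresholding without bias}

Choose a function $\rho(t,\bX,\bM)$ with values in $(0,\infty]$, which acts as a floor for the inclusion probabilities. The constant $\rho=1/100$ corresponds to a cap of 100. For $t\le T_j$, define
\[
\rho_j(t)=\max\{p_j(t),\rho(t,\bX_j,\bM_j)\},\qquad \eta_j(t)=1-\frac{p_j(t)}{\rho_j(t)},\qquad
a_j(t)=\prod_{l\text{ censored},\ T_l<t}\Big(1+\frac{\eta_j(T_l)}{R(T_l)-1}\Big).
\]
Here $\eta_j(t)$ is the fraction of its mass that subject $j$ would lose by thresholding if it were censored at $t$. The factor $a_j$ compensates for that risk each time another subject is censored. The \emph{redistributed weights} are
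\begin{equation}\label{eq:w}
w_j=\begin{cases}a_j(T_j)&\text{for a case},\\ S_j\,a_j(T_j)/\rho_j(T_j)&\text{for a censored subject},\\ S_j\,a_j(\tau)/p_j&\text{for a survivor}.\end{cases}
\end{equation}
They require exposures only for selected subjects. Two situations leave mass that cannot be passed on. We put $\ell_j=a_j(\tau)$ if $j$ is a survivor with $p_j=0$, and $\ell_j=a_j(T_j)\eta_j(T_j)$ if $j$ is censored while nobody else is at risk. Otherwise $\ell_j=0$.

\begin{theorem}\label{th:pass}
Consider any matching rule and any floor $\rho$.
\begin{enumerate}
\item[(i)] Under Assumption~\ref{as:model}, for every $n$ and $j$,
\[
\E[w_j+\ell_j\,|\,U_1,\dots,U_n]=1 .
\]
Hence the bias of $n^{-1}\sum_jw_j\phi_j$ for an exposure mean is at most $n^{-1}\sum_j\E[\ell_j]$.
\item[(ii)] Suppose in addition that $\rho$ is bounded away from zero and that, for some $\pi_0>0$, every survivor has $p_j\ge\pi_0$ with probability tending to one. Then $\max_jw_j=O_\P(1)$, and $n^{-1}\sum_jw_j\phi_j-\psi=O_\P(n^{-1/2})$ for every exposure mean.
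\item[(iii)] If instead the bounded censoring hazard depends on $U$, with $\lambda_C(t|u)\le\Gamma\lambda_C(t|u')$ for all $t,u,u'$, then the bias bound in (i) holds after adding $(\Gamma-1)\,n^{-1}\sum_j\E[a_j(T_j)\eta_j(T_j)(1-\Delta_j)]$.
\end{enumerate}
\end{theorem}

The sum in (iii) is the expected mass that is passed on. Moderate dependence of censoring therefore has a small effect when few subjects fall below the floor.

The theorem also reduces the problem of ineligibility raised in \cite{source}, since censored subjects no longer need to be eligible. Consider category matching on strata that each have probability $\nu/n$, with $\nu$ large, and assume \eqref{eq:short}. A subject censored before a small multiple of $\nu^{-1/k}$ has, with probability at least $1/2$, no earlier case in its stratum. KM-weights thus leave an expected fraction of order at least $\nu^{-1/k}$ of the cohort unrepresented. In contrast, once $\nu$ exceeds a large multiple of $\log n$, Chernoff's bound shows that with probability tending to one every stratum has at most $2\nu$ members and a number of cases proportional to $\nu$. Part (ii) then gives the rate $n^{-1/2}$, however irregularly risk and exposure vary across strata.

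\subsection{The least variable weights}

We now ask which weights are best in a large cohort. Call an observable variable $w$ a \emph{valid weight} if it vanishes when $S=0$ and satisfies $\E_Q[w\,|\,U]=1$. The inverse probability weight $S/\pi_O$ is valid, but its second moment is infinite under \eqref{eq:short}.

Fix $(\bX,\bM)$, and abbreviate $\lambda(t)=\lambda(t\,|\,\bX,\bM)$ and $\pi(t)=\pi(t,\bM)$. Consider the Riccati equation
\begin{equation}\label{eq:riccati}
-\frac{d\rho^*}{dt}=\lambda\,\rho^*(1-\rho^*)+\lambda_C\,(\pi-\rho^*),\qquad\rho^*(\tau)=\pi(\tau),
\end{equation}
and set
\[
u^*(t)=\frac1{\rho^*(0)}\exp\Big(\int_0^t(1-\rho^*)\lambda\Big),\qquad a^*(t)=\rho^*(t)u^*(t),\qquad w^*=S\{Da^*(T)+(1-D)u^*(T)\}.
\]

\begin{theorem}\label{th:riccati}
Under Assumptions~\ref{as:model} and~\ref{as:design}, equation \eqref{eq:riccati} has a unique solution, and $\pi(t)\le\E[\pi(C)\,|\,C\ge t]\le\rho^*(t)\le1$. The weight $w^*$ is valid and bounded, and every valid weight $w$ satisfies
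\[
\E_Q[w^2\,|\,\bX,\bM]=\frac1{\rho^*(0)}+\E_Q[(w-w^*)^2\,|\,\bX,\bM].
\]
The control weight $u^*$ and the case weight $a^*$ are both nondecreasing in $t$, with $a^*(0)=1$ and $u^*(\tau)/u^*(0)\le\exp(\int_0^\tau\lambda)$.
\end{theorem}

Thus $w^*$ is the unique valid weight of least variance. It is the large-cohort form of \eqref{eq:w} with floor $\rho^*$. Its second moment is at most $1/\E[\pi(C)]$, whereas that of the inverse probability weight involves $\E[1/\pi(C)]$.

For a rare disease, $u^*$ is almost constant in time. This supports the suggestion in \cite{source} to leave follow-up time out of the weights, and it supplies the correction that keeps such weights valid: cases must receive weights larger than one.

\subsection{Efficient weights for all estimands}

Even $w^*$ does not use all the information carried by unselected subjects, and it depends on the unknown disease hazard. We now construct feasible weights that use everything. The benchmark is
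\begin{equation}\label{eq:V}
V(\phi)=\inf\big\{\E_Q[r^2]:\ r\text{ observable},\ \E_Q[r\,|\,U]=\phi(U)-\psi\big\}.
\end{equation}

Let $\hat G(t)=\prod_{l\text{ censored},\,T_l<t}\{1-1/R(T_l)\}$ be the Kaplan-Meier estimator of $G$, and put $d\hat\cM_j=dN_j-R_j\,dN/R$. Enumerate as $e_1,e_2,\dots$ the indicators of the lower orthants with rational corners in the space of $(t,\bX,\bM)$, and as $e_1',e_2',\dots$ those in the space of $(t,\bM)$. For an integer $J$, let $\bK_j$ be the vector with the $2J$ components
\begin{equation}\label{eq:K}
\frac{S_j}{p_j}\int_0^\tau e_l(t,\bX_j,\bM_j)\,p_j(t)\,d\hat\cM_j(t),\qquad (S_j-p_j)\,e_l'(T_j,\bM_j),\qquad l=1,\dots,J.
\end{equation}
The first group expresses the independence of censoring, and the second the randomness of selection. Because $p_j(t)\le p_j$, small inclusion probabilities do not make these components large. Define
\[
B_j=\frac{\Delta_jS_j}{p_j\hat G(T_j)},\qquad\bar\bK=\frac1n\sum_j\bK_j,\qquad\hat\Sigma=\frac1n\sum_j\bK_j\bK_j^\top,
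\]
and the \emph{efficient weights}
\begin{equation}\label{eq:eff}
\tilde w_j=B_j\big\{1-\bar\bK^\top(\hat\Sigma+I/J)^{-1}\bK_j\big\}.
\end{equation}
They do not depend on $\phi$. They vanish unless $U_j$ is fully observed, and the exposures of censored controls contribute through $\bar\bK$ and $\hat\Sigma$. For a given $\phi$, put
\[
\hat\psi=\frac1n\sum_j\tilde w_j\phi(U_j),\qquad
\hat\beta=(\hat\Sigma+I/J)^{-1}\frac1n\sum_j\bK_jB_j\phi_j,\qquad
\hat V=\frac1n\sum_j(B_j\phi_j-\hat\psi-\hat\beta^\top\bK_j)^2 .
\]

To state optimality, let $h(U)$ be bounded with mean zero. Let $P_{n,h}$ be the law of the study when $U$ has density $1+h/\sqrt n$ with respect to its true law, the law of $C$ and the matching rule being unchanged. Let $\psi_{n,h}$ be the corresponding target.

\begin{theorem}\label{th:eff}
Suppose that Assumptions~\ref{as:model} and~\ref{as:design} hold, and let $J\to\infty$ with $J=n^{o(1)}$. Then all $\tilde w_j$ are nonnegative with probability tending to one, and $\max_j\tilde w_j=O_\P(1)$. For every bounded $\phi$, the bound $V(\phi)$ is finite and the following hold.
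\begin{enumerate}
\item[(i)] Under $P_{n,h}$ for each $h$, including $h=0$, $\sqrt n(\hat\psi-\psi_{n,h})$ converges in law to ${\cal N}(0,V(\phi))$, and $\hat V\to V(\phi)$ in probability.
\item[(ii)] Every sequence of estimators $\tilde\psi$, even one that knows the law of $C$, satisfies
\[
\sup_{\cal H}\ \liminf_{n\to\infty}\ \max_{h\in{\cal H}}\ n\,\E_{n,h}(\tilde\psi-\psi_{n,h})^2\ge V(\phi),
\]
where ${\cal H}$ ranges over finite sets.
\item[(iii)] For an exposure mean, with $\mu(\bM)=\E[\phi\,|\,\bM]$,
\[
V(\phi)\le\Var\{\mu(\bM)\}+\E\Big[\frac{\{\phi-\mu(\bM)\}^2}{\rho^*(0\,|\,\bX,\bM)}\Big],
\]
with equality if $\bX$ and $Y$ are independent given $\bM$.
\end{enumerate}
\end{theorem}

The estimator is linear in $\phi$, so the convergence in (i) is joint over finitely many functions. By the delta method, the weights \eqref{eq:eff} are then efficient for smooth functions of cohort means. These include correlations and linear regression coefficients between bounded exposures, and conditional survival probabilities such as $\P(Y\ge t\,|\,X_a=0)$ for a categorical exposure $X_a$. Under \eqref{eq:short}, the gain over inverse probability weights for an exposure mean is infinite, by Theorem~\ref{th:limit}(i).

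\section{Conclusion}\label{sec:conclusion}

The best way to weight an NCC study depends on what can be assumed about censoring. Without assumptions, early censoring makes the usual rate unattainable for the distribution of exposures, and thresholded KM-weights achieve the best rate. Under independent censoring the usual rate is attainable, but not with inverse probability weights. The weights \eqref{eq:w} are a simple remedy, and the weights \eqref{eq:eff} are asymptotically optimal.

Our results have limits. Theorems~\ref{th:limit}(ii) and~\ref{th:pass} hold for any matching rule, but Theorem~\ref{th:eff} requires Assumption~\ref{as:design}, which excludes nearest-neighbor matching. None of our weights can represent survivors who match no case, and EPIC has many of them. Efficiency is relative to the nonparametric model for $U$, so a correct Cox model may allow more precision. We have not treated delayed entry or the subsampling of cases. Finally, Theorem~\ref{th:eff} is asymptotic, and the choice of the functions $e_l$, $e_l'$ and of $J$ in finite samples calls for numerical study.

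\appendix
\section{Proofs}

Throughout, $c$ and $\kappa$ denote positive constants that may change between occurrences and do not depend on $n$ or $J$. To condition on the cohort means to condition on all $(U_j,C_j)$.

\subsection{Preliminary results}

We use the filtration generated by $U_1,\dots,U_n$ and the processes $N_j$. The processes $R_j$, $p_j(\cdot)$, $a_j$ and $\hat G$ are predictable. Under Assumption~\ref{as:model}, $d\cM_j=dN_j-R_j\lambda_C\,dt$ defines orthogonal martingales. For predictable $H_j$ and $\bar H=\sum_jR_jH_j/R$,
\begin{equation}\label{eq:center}
\sum_j\int H_j\,d\hat\cM_j=\sum_j\int(H_j-\bar H)\,d\cM_j .
\end{equation}
We use two standard facts \cite{abgk}. By Lenglart's inequality, a locally square integrable martingale with predictable variation $O_\P(n)$, or $o_\P(n)$, is $O_\P(\sqrt n)$, or $o_\P(\sqrt n)$ respectively. Also, $\hat G$ and $\hat\Lambda=\int dN/R$ converge to $G$ and $\int\lambda_C$ at the rate $n^{-1/2}$, uniformly on $[0,\tau]$.

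Including the event times in the product that defines $\hat G$ gives $\hat G(t)\ge R(t)/n$. Therefore
\begin{equation}\label{eq:abound}
1\le a_j(t)\le1/\hat G(t)\le n/R(t),
\end{equation}
and $R(\tau)\ge cn$ with probability tending to one.

\begin{lemma}\label{lem:design}
\begin{enumerate}
\item[(a)] If the $u_j$ are functions of the cohort, then $\Var(\sum_ju_jS_j\,|\,\mathrm{cohort})\le2\sum_ju_j^2p_j(1-p_j)$.
\item[(b)] $\E\sum_jR_j(t)p_j(t)\le mn\,\P(Y<t)$.
\item[(c)] Let Assumption~\ref{as:design} hold. For integrable $u(\bX,O)$, $n^{-1}\sum_jS_ju_j\to\E[\pi_Ou]$ in probability. If $\xi(O)$ and $g(\bX,O)$ are square integrable, with $\E\xi=0$ and $\E[g\,|\,O]=0$, then $n^{-1/2}\sum_j(\xi_j+S_jg_j)$ converges in law to ${\cal N}(0,\E\xi^2+\E[\pi_Og^2])$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In one draw without replacement, the probability of missing two given subjects is at most the product of the probabilities of missing each. Multiplying over cases shows that distinct $S_j$ have nonpositive covariances, as noted in \cite{samuelsen}. The bound thus holds without the factor 2 if all $u_j$ have the same sign. Split $u_j$ into positive and negative parts.

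(b) The sum is at most the number of controls drawn before $t$, averaged over the selection. That number is at most $m$ times the number of earlier cases.

(c) For bounded $u$ the first claim follows from (a), Assumption~\ref{as:design} and the law of large numbers, and it extends by truncation. Given all $O_j$ and the selection, the variables $S_jg_j$ are independent and centered. Their average variance tends to $\E[\pi_Og^2]$ by the first claim. The Lindeberg sum has expectation at most $\E[g^2\1(|g|>\epsilon\sqrt n)]\to0$. Their normalized sum therefore has a conditional normal limit that does not depend on the conditioning variables. The sum of the $\xi_j$ is a function of those variables and is itself asymptotically normal. Taking characteristic functions completes the proof.
\end{proof}

\begin{lemma}\label{lem:examples}
Under Assumption~\ref{as:model}, Assumption~\ref{as:design} holds in each of the following settings.
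\begin{enumerate}
\item[(a)] Fixed caliper matching.
\item[(b)] $\bM$ has a density bounded away from zero on $[0,1]^d$, the hazard $\lambda(t\,|\,\bM)$ of $Y$ given $\bM$ is H\"older continuous in $\bM$ uniformly in $t$, and subjects are matched within the cubes of a regular grid with side of order $n^{-b}$, where $0<b<1/d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $A(z)$ be the caliper around $z$, and let $y(t,z)=\P(T\ge t,\bM\in A(z))\ge c$. The sets involved form a VC class, so $|\cR_i|/n=y(T_i,\bM_i)+O_\P(n^{-1/2})$ uniformly in $i$. Taking logarithms in \eqref{eq:p},
\[
-\log\{1-p_j(t)\}=\frac mn\sum_i\frac{D_i\1(T_i<t,\ \bM_i\in A(\bM_j))}{y(T_i,\bM_i)}+O_\P(n^{-1/2}),
\]
uniformly in $j$ and $t\le T_j$. With $\bM_j$ replaced by an index $z$, the summands form a bounded VC-subgraph class. The sum thus converges uniformly at the rate $n^{-1/2}$ to its expectation, which defines $\pi$. This expectation is nondecreasing in $t$, and is bounded away from zero for each $t>0$.

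(b) Put $\nu=n^{1-bd}$. By Chernoff's bound, every cube has at least $c\nu$ survivors with probability tending to one. Then $-\log\{1-p_j(t)\}$ is, up to $O(1/\nu)$, $m$ times the Nelson-Aalen estimator of the event hazard in the cube of $j$. In the filtration generated by the matching factors and follow-up, this estimator is a martingale plus the integral of the average of $\lambda(t\,|\,\bM_l)$ over the members of the cube at risk. Stop the martingale when fewer than $c\nu$ members remain. Its jumps and predictable variation are $O(1/\nu)$, so Freedman's inequality and a union bound show that it is $O_\P(\sqrt{\log n/\nu})$ in all cubes at once. H\"older continuity gives the result, with $\pi(t,\bM)=1-\exp\{-m\int_0^t\lambda(s\,|\,\bM)\,ds\}$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:limit}}

For a nonevent, the law of $\bX$ given $O$ has a density bounded below with respect to its law given $\bM$. Hence $\Var(\phi\,|\,O)\ge c$ for nonevents.

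\paragraph{Part (i).} Lemma~\ref{lem:design}(b) and Assumption~\ref{as:design} give $\E[\1(T\ge t)\pi(t,\bM)]\le\kappa t^k$. By the Cauchy-Schwarz inequality,
\[
\E\Big[\frac{1-D}{\pi_O}\Big]\ge\int_0^\tau\E\Big[\frac{\1(T\ge t)}{\pi(t,\bM)}\Big]\lambda_C(t)\,dt\ge c\int_0^\tau t^{-k}dt=\infty .
\]
Thus $v_L=\E[(1-D)\pi_O^{-1}\1(\pi_O\ge1/L)]\to\infty$ as $L\to\infty$.

Fix $L$ with $v_L>0$. Let ${\cal I}$ be the set of selected nonevents with $\pi_{O_j}\ge1/L$ and $|\hat w_j\pi_{O_j}-1|\le1/2$. Condition on all $O_j$, on the selection, and on the exposures outside ${\cal I}$. Then $\sum_jS_j\hat w_j\phi_j$ is a constant plus a sum of independent terms bounded by $2L$. By Lemma~\ref{lem:design}(c), its variance is at least $c\sum_{\cal I}\pi_{O_j}^{-2}=cn\{v_L+o_\P(1)\}$. By the Berry-Esseen theorem, the probability that the estimation error is at most $A/\sqrt n$ in absolute value has upper limit at most $\kappa A/\sqrt{v_L}$. Let $L\to\infty$.

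\paragraph{Part (ii).} Let $z(t)=z_0\min\{1,(\delta/t)^k\}$ with $0<z_0\le1/4$. Define $P'\in{\cal P}$ by multiplying the conditional density of $\bX$ given $O$ by $1+z(T)(\phi-\E[\phi\,|\,O])$ for censored subjects, and leaving it unchanged for the others. With $I(\delta)=\int_0^\tau\min\{1,(\delta/t)^k\}\,dt$,
\[
\psi(P')-\psi(P)=\E[(1-\Delta)z(T)\Var(\phi\,|\,O)]\ge cz_0I(\delta).
\]
The $O_j$ and the selection have the same law under $P$ and $P'$. Since $-\log(1+x)\le-x+x^2$ for $x\ge-1/2$, the Kullback-Leibler divergence between the two laws of the study is at most
\[
\E\sum_j\int z^2p_j\,dN_j=\int_0^\tau z(t)^2\,\E\Big[\sum_jR_j(t)p_j(t)\Big]\lambda_C(t)\,dt\le\kappa n\int_0^\tau z(t)^2t^k\,dt\le\kappa nz_0^2\delta^kI(\delta),
\]
by Lemma~\ref{lem:design}(b).

Take $\delta=n^{-1/(k+1)}$ if $k>1$, and $\delta=(n\log n)^{-1/2}$ if $k=1$. Then $I(\delta)$ is of exact order $\gamma_n$, and $n\delta^kI(\delta)$ is bounded. For a small constant $z_0$ the divergence is at most $1/2$, so the total variation distance is at most $1/2$ by Pinsker's inequality. Under one of the two laws, the error of $\tilde\psi$ is therefore at least half of $\psi(P')-\psi(P)$ with probability at least $1/4$.

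\paragraph{Part (iii).} For a nonevent $j$, let $n_j$ be the number of cases in its caliper that occur before $T_j$. Each selects $j$ with probability at least $1/n$, so $p_j\ge n_j/(2n)$. Given $O_j$, the variable $n_j$ is binomial with $n-1$ trials and success probability at least $cT_j^k$. Chernoff's bound gives $\P(p_j<cT_j^k\,|\,O_j)\le\exp(-cnT_j^k)$. As $T$ has a bounded density on $(0,\tau)$,
\[
\P(p_j<x)\le\kappa x^{1/k}\qquad(1/n\le x\le1).
\]
This bound involves only the law of $O$.

Put $L=n^{k/(k+1)}$ and $\bar w_j=\min(1/p_j,L)$. The estimation error is
\[
\frac1n\sum_j(S_j-p_j)\bar w_j\phi_j+\frac1n\sum_j(p_j\bar w_j-1)\phi_j+\frac1n\sum_j(\phi_j-\psi).
\]
By Lemma~\ref{lem:design}(a), the first term has second moment at most $2\E[\bar w_1]/n\le\kappa n^{-1}(1+\int_1^Ls^{-1/k}ds)=O(\gamma_n^2)$. The second has mean absolute value at most $\P(p_1<1/L)=O(\gamma_n)$. The third has variance at most $1/n$. \qed

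\subsection{Proof of Theorem~\ref{th:pass}}

Define
\begin{equation}\label{eq:v}
v_j(t)=1+\int_0^t\1(R\ge2)\,a_j\eta_j\Big\{R_j\frac{dN-dN_j}{R-1}-dN_j\Big\}.
\end{equation}
While $j$ is at risk, $v_j$ has the same jumps as $a_j$. If $j$ is censored while someone else is at risk, $v_j$ drops to $a_j(T_j)p_j/\rho_j(T_j)$. Comparing with \eqref{eq:w} for each type of subject gives
\[
v_j(\tau)=\E[w_j\,|\,\mathrm{cohort}]+\ell_j .
\]
When $j$ is at risk and $R\ge 2$, the process $(N-N_j)/(R-1)$ has intensity $\lambda_C$, and so does $N_j$. The integrands are bounded by \eqref{eq:abound}. Hence $v_j$ is a martingale, which proves (i).

For (ii), consider the event on which $R(\tau)\ge cn$ and all survivors have $p_j\ge\pi_0$. On this event $\ell_j=0$, and $w_j=S_j\bar w_j$ with $\bar w_j\le\kappa$ a function of the cohort. So $\sum_j\{w_j-v_j(\tau)\}\phi_j=O_\P(\sqrt n)$ by Lemma~\ref{lem:design}(a). Moreover, $\sum_j\{v_j(\tau)-1\}\phi_j=\sum_l\int H_l\,d\cM_l$ with $H_l$ predictable and $|H_l|\le2n/R$. This is $O_\P(\sqrt n)$ by Lenglart's inequality, and so is $\sum_j(\phi_j-\psi)$.

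For (iii), the compensator of $v_j$ is $\int\1(R\ge2)a_j\eta_jR_j(\bar\lambda_j-\lambda_j)\,dt$. Here $\lambda_j=\lambda_C(t|U_j)$, and $\bar\lambda_j$ is the average censoring hazard of the other subjects at risk. We have $|\bar\lambda_j-\lambda_j|\le(\Gamma-1)\lambda_j$. Also, $\int a_j\eta_jR_j\lambda_j\,dt$ has the same expectation given $U_1,\dots,U_n$ as $\int a_j\eta_j\,dN_j$. Multiplying by $\phi_j$ and averaging gives the claim. \qed

\subsection{Proof of Theorem~\ref{th:riccati}}

Replace $\rho^*(1-\rho^*)$ in \eqref{eq:riccati} by its positive part. The equation is then globally Lipschitz and has a unique absolutely continuous solution. The function $\rho^\circ(t)=\E[\pi(C)\,|\,C\ge t]$ solves the same equation with $\lambda=0$. So $y=\rho^*-\rho^\circ$ satisfies $-y'\ge-\lambda_Cy$ and $y(\tau)=0$, whence $y\ge0$. Also $\rho^\circ\ge\pi$, because $\pi$ is nondecreasing.

Next, $y=1-\rho^*$ satisfies $-y'=-by+\lambda_C(1-\pi)$ for a bounded function $b$, and $y(\tau)\ge0$, whence $y\ge0$. The positive part was therefore inactive. The solution of \eqref{eq:riccati} is unique because its right side is locally Lipschitz. Finally $\rho^*(0)\ge G(\tau)\pi_0$, so $w^*$ is bounded.

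Differentiation gives
\begin{equation}\label{eq:system}
(u^*)'=\lambda(u^*-a^*),\qquad(a^*)'=\lambda_C(a^*-\pi u^*),\qquad a^*(0)=1,\qquad a^*(\tau)=\pi(\tau)u^*(\tau).
\end{equation}
Monotonicity follows from $\pi\le\rho^*\le1$. The second equation gives $(Ga^*)'=-\pi u^*\lambda_CG$, that is,
\[
G(t)a^*(t)+\int_0^t\pi u^*\lambda_CG\,ds=1\qquad(t\le\tau).
\]
The left side is $\E_Q[w^*\,|\,U]$ when $Y=t$. At $t=\tau$ it is also $\E_Q[w^*\,|\,U]$ when $Y=\infty$, by the terminal condition. Thus $w^*$ is valid.

Let $h^\circ(U)=a^*(Y)$ if $Y\le\tau$, and $h^\circ(U)=u^*(\tau)$ if $Y=\infty$. The function $t\mapsto\E[h^\circ\,|\,\bX,\bM,Y>t]$ solves the first equation in \eqref{eq:system} with terminal value $u^*(\tau)$, so it equals $u^*$. Consequently
\begin{equation}\label{eq:self}
w^*=S\,\E[h^\circ\,|\,\bX,O].
\end{equation}
For any valid $w$, it follows that
\[
\E_Q[ww^*\,|\,\bX,\bM]=\E_Q[wh^\circ\,|\,\bX,\bM]=\E[h^\circ\,|\,\bX,\bM]=u^*(0)=1/\rho^*(0).
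\]
Apply this to $w$ and to $w^*$, and expand $(w-w^*)^2$. \qed

\subsection{The efficient influence function}

Norms and orthogonality in this subsection refer to $L^2(Q)$, and $\cM$ is the censoring martingale of the single subject. For $h\in L^2$, a function of $U$, the conditional expectation of $h$ given the observable data is
\[
\cA h=\E[h\,|\,O]+S\{\E[h\,|\,\bX,O]-\E[h\,|\,O]\}.
\]
The limiting versions of $B_j$ and of the components \eqref{eq:K} are the bounded observable variables
\[
B=\frac{\Delta S}{\pi_OG(T)},\qquad\frac S{\pi_O}\int e_l\,\pi\,d\cM,\qquad(S-\pi_O)\,e_l'(T,\bM).
\]
Given $U$, the first has mean one and the others have mean zero. Let ${\cal K}$ be the closed span of the latter over all $l$. Let $r$ be the residual of $B\phi-\psi$ after projection on ${\cal K}$. Then $\E_Q[r\,|\,U]=\phi-\psi$.

\begin{lemma}\label{lem:eif}
There is a centered $h^*\in L^2$ with $r=\cA h^*$, and $V(\phi)=\E_Q[r^2]=\E[h^*\phi]$.
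\end{lemma}

\begin{proof}
Write $r=Sr_1(\bX,O)+(1-S)r_0(O)$. We use twice the fact that a finite signed measure that vanishes on all lower orthants with rational corners is zero. Orthogonality to $(S-\pi_O)e_l'$ for all $l$ gives $r_0=\E[r_1\,|\,O]$ wherever $\pi_O<1$.

Let $r_1(t)$ denote the value of $r_1$ for a subject with the given $(\bX,\bM)$ who is censored at $t$. Orthogonality to the first family reads
\[
0=\E\Big[r_1\int e_l\pi\,d\cM\Big]=\int_0^\tau\E\Big[e_l\,\pi\,\P(T>t\,|\,\bX,\bM)\big\{r_1(t)-\E[r_1\,|\,\bX,\bM,T>t]\big\}\Big]\lambda_C\,dt .
\]
The integrals converge absolutely because $\pi(t,\bM)\le\pi_O$ for $t\le T$ and $\E[\pi_O|r_1|]<\infty$. As $\pi(t,\bM)>0$, we obtain
\begin{equation}\label{eq:volterra}
r_1(t)=\E[r_1\,|\,\bX,\bM,T>t]
\end{equation}
for almost every $(\bX,\bM)$ and $\lambda_C\,dt$-almost every $t$.

Let $h^*(U)$ be the value that $r_1$ takes when $C=\tau$, so that $r_1=h^*$ whenever $\Delta=1$. Given $U$, the event $\Delta S=1$ has probability at least $G(\tau)\pi_0$, so $h^*\in L^2$. Put $y(t)=r_1(t)-\E[h^*\,|\,\bX,\bM,Y>t]$. By \eqref{eq:volterra} and the independence of $C$,
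\[
y(t)=\E[r_1-h^*\,|\,\bX,\bM,T>t]=\E[(1-\Delta)\,y(T)\,|\,\bX,\bM,T>t].
\]
Hence $|y(t)|\le\int_t^\tau|y|\lambda_C\,ds$, and this integral is finite for $t>0$. Gronwall's inequality gives $y=0$ almost everywhere for $\lambda_C\,dt$. Thus $r_1=\E[h^*\,|\,\bX,O]$ and $r=\cA h^*$. In particular $\E h^*=\E_Qr=0$.

Finally, any square integrable $r'$ that is admissible in \eqref{eq:V} satisfies $\E_Q[r'r]=\E_Q[r'h^*]=\E[\phi h^*]$. This applies to $r'=r$ too, so $r'-r$ is orthogonal to $r$, and $r$ attains the infimum.
\end{proof}

\subsection{Proof of Theorem~\ref{th:eff}}

Let $\delta_n$ be the largest of $n^{-1/2}$, the maximum in Assumption~\ref{as:design}, and the uniform errors of $\hat G$ and $\hat\Lambda$. Then $\delta_n=O_\P(n^{-\alpha})$, so $\delta_n$ times any fixed power of $J$ tends to zero in probability. We work on the event where $R(\tau)\ge cn$ and $\delta_n\le\pi_0/2$. It depends only on the cohort and has probability tending to one.

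\paragraph{Step 1: replacing the regression coefficient.} Let $\bK$ be the limiting version of $\bK_j$, and let $\beta_n$ minimize $\E_Q(B\phi-\psi-\beta^\top\bK)^2+|\beta|^2/J$. Comparison with $\beta=0$ gives $|\beta_n|\le\kappa\sqrt J$. Put $r_n=B\phi-\psi-\beta_n^\top\bK$. Comparison with any fixed finite combination of the generators of ${\cal K}$ shows that $\limsup\|r_n\|\le\|r\|$. Since $r_n-r\in{\cal K}$ is orthogonal to $r$,
\begin{equation}\label{eq:rn}
\|r_n-r\|\to0 .
\end{equation}

Let $\hat F_j=\int e_lp_j\,d\hat\cM_j$ and $F_j=\int e_l\pi\,d\cM_j$. We have $|\hat F_j|\le\kappa p_j$ and $|F_j|\le\kappa\pi_{O_j}$. The function $t\mapsto e_l\pi$ has total variation at most 2, so integration by parts gives $|\hat F_j-F_j|\le\kappa\delta_n$. Therefore
\begin{equation}\label{eq:ratio}
p_j\big|\hat F_j/p_j-F_j/\pi_{O_j}\big|\le\kappa\delta_n ,
\end{equation}
uniformly in $j$ and $l$. The same three bounds hold for $\Delta_j\phi_j/\hat G(T_j)$ and $\Delta_j\phi_j/G(T_j)$.

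Each entry of the empirical second moment matrix of $(1,B_j\phi_j,\bK_j)$ is an average of terms $S_ju_j+(1-S_j)u_j'$, where $u_j$ and $u_j'$ are bounded functions of the cohort. Given the cohort, its variance is at most $\kappa/n$ by Lemma~\ref{lem:design}(a). By \eqref{eq:ratio}, its conditional mean is within $\kappa\delta_n$ of an average of bounded independent terms whose expectation is the corresponding entry under $Q$. The matrix thus differs from its counterpart under $Q$ by $O_\P(Jn^{-\alpha})$ in Frobenius norm. The regularized inverses have norm at most $J$, so $|\hat\beta-\beta_n|=O_\P(J^{5/2}n^{-\alpha})$.

By \eqref{eq:center}, $\sum_j\hat F_j$ has second moment at most $\kappa n$. With Lemma~\ref{lem:design}(a), this gives $|\bar\bK|=O_\P(\sqrt{J/n})$. Hence $\tilde w_j=B_j\{1+O_\P(J^2/\sqrt n)\}$ uniformly in $j$, which proves the claims on the sign and size of the weights. It also follows that
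\[
\hat\psi=\frac1n\sum_j(B_j\phi_j-\hat\beta^\top\bK_j)=\frac1n\sum_j(B_j\phi_j-\beta_n^\top\bK_j)+o_\P(n^{-1/2}).
\]

Let $e$ and $e'$ be the combinations of the $e_l$ and of the $e_l'$ with coefficients $\beta_n$. Both are bounded by $\kappa J$. Define
\begin{align*}
\hat f_j&=\frac{\Delta_j\phi_j}{\hat G(T_j)}-\int e\,p_j\,d\hat\cM_j,&\hat g_j&=\frac{\hat f_j}{p_j}-e'(T_j,\bM_j),\\
f&=\frac{\Delta\phi}{G(T)}-\int e\,\pi\,d\cM,& g&=\frac f{\pi_O}-e'(T,\bM).
\end{align*}
Since $\hat f_j=0$ whenever $p_j=0$,
\begin{equation}\label{eq:split}
B_j\phi_j-\beta_n^\top\bK_j=\hat f_j+(S_j-p_j)\hat g_j,\qquad r_n=f-\psi+(S-\pi_O)g .
\end{equation}
Similarly, put $\xi=\E[h^*\,|\,O]$ and $g^*=\E[h^*\,|\,\bX,O]-\xi$. Lemma~\ref{lem:eif} gives $r=(\xi+\pi_Og^*)+(S-\pi_O)g^*$. So \eqref{eq:rn} is equivalent to
\begin{equation}\label{eq:two}
\E(f-\psi-\xi-\pi_Og^*)^2\to0,\qquad\E[\pi_O(1-\pi_O)(g-g^*)^2]\to0 .
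\end{equation}

\paragraph{Step 2: estimation of the censoring law is negligible.} Equation \eqref{eq:v} with $\eta_j=1$, and a direct calculation for $G$, give the identities \cite{rr}
\[
\frac{\Delta_j}{\hat G(T_j)}=1-\int\frac{R}{(R-1)\hat G}\,d\hat\cM_j,\qquad\frac{\Delta_j}{G(T_j)}=1-\int\frac{d\cM_j}G .
\]
Thus $\hat f_j=\phi_j-\int\hat H_j\,d\hat\cM_j$ and $f_j=\phi_j-\int H_j\,d\cM_j$, with predictable integrands
\[
\hat H_j=\frac{\phi_jR}{(R-1)\hat G}+e\,p_j,\qquad H_j=\frac{\phi_j}G+e\,\pi .
\]
We set $\hat H_j=0$ when $R\le1$, which does not occur on our event. Let $\zeta(t)=\E[H_1(t)\,|\,T_1\ge t]$. By \eqref{eq:center}, the difference
\[
\sum_j\int\hat H_j\,d\hat\cM_j-\sum_j\int(H_j-\zeta)\,d\cM_j
\]
is a martingale with predictable variation at most
\[
\kappa\sum_j\int R_j(\hat H_j-H_j)^2dt+\kappa\int R\,(\bar H-\zeta)^2dt .
\]
The first term is $O_\P(nJ^2\delta_n^2)$. The second has expectation at most $\kappa J^2$, because the subjects at risk at $t$ are independent and identically distributed given their number. By Lenglart's inequality,
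\[
\sum_j\hat f_j=\sum_jf_j+\sum_j\int\zeta\,d\cM_j+o_\P(\sqrt n).
\]

Let ${\cal G}$ be the space of square integrable variables $\int q\,d\cM$ with $q$ a deterministic function of time. Its elements are functions of $O$ with mean zero given $U$, so $r=\cA h^*$ is orthogonal to ${\cal G}$. By \eqref{eq:split}, the projection of $r_n$ on ${\cal G}$ equals that of $f$, which is $-\int\zeta\,d\cM$. Hence $\|\int\zeta\,d\cM\|\le\|r_n-r\|\to0$. Together with \eqref{eq:two}, and since all the independent terms involved are centered, this yields
\begin{equation}\label{eq:step2}
\sum_j(\hat f_j-\psi)=\sum_j(\xi_j+\pi_{O_j}g_j^*)+o_\P(\sqrt n).
\end{equation}

\paragraph{Step 3: the selection of controls.} Given the cohort, $\sum_j(S_j-p_j)(\hat g_j-g_j^*)$ is centered. By Lemma~\ref{lem:design}(a), its variance is at most
\[
4\sum_jp_j(\hat g_j-g_j)^2+4\sum_j\{\pi_{O_j}(1-\pi_{O_j})+\delta_n\}(g_j-g_j^*)^2 .
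\]
Both $\hat g_j$ and $g_j$ are bounded by $\kappa J$, so \eqref{eq:ratio} bounds the first sum by $\kappa nJ^2\delta_n$. The second is $o_\P(n)$ by \eqref{eq:two} and because $\E(g-g^*)^2\le\kappa J^2$. We may therefore replace $\hat g_j$ by $g_j^*$ in \eqref{eq:split}, with a total error $o_\P(\sqrt n)$.

Given all $O_j$, the $g_j^*$ are independent and centered, and the $p_j$ are fixed. Hence $\sum_j(\pi_{O_j}-p_j)g_j^*=o_\P(\sqrt n)$. Combining this with \eqref{eq:step2},
\begin{equation}\label{eq:linear}
\sqrt n(\hat\psi-\psi)=\frac1{\sqrt n}\sum_j(\xi_j+S_jg_j^*)+o_\P(1)=\frac1{\sqrt n}\sum_j(\cA h^*)_j+o_\P(1).
\end{equation}
Lemmas~\ref{lem:design}(c) and~\ref{lem:eif} give the limit ${\cal N}(0,V(\phi))$ under the true law. Also, $\hat V$ is the empirical second moment matrix of Step 1 evaluated as a quadratic form at $(-\hat\psi,1,-\hat\beta)$. The rates obtained there give $\hat V=\|r_n\|^2+o_\P(1)=V(\phi)+o_\P(1)$.

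\paragraph{Step 4: local alternatives and the lower bound.} The law of the selection given all $O_j$ does not depend on $h$. The likelihood ratio of the whole study under $P_{n,h}$ is therefore exactly $\prod_j\{1+(\cA h)_j/\sqrt n\}$. By Lemma~\ref{lem:design}(c), its logarithm is
\[
\frac1{\sqrt n}\sum_j(\cA h)_j-\frac12\|\cA h\|^2+o_\P(1),
\]
and the first term is asymptotically normal, jointly with \eqref{eq:linear}. Their limiting covariance is
\[
\E_Q[r\,\cA h]=\E[\phi h]=\sqrt n(\psi_{n,h}-\psi).
\]
Le Cam's third lemma and contiguity complete the proof of (i).

The local asymptotic minimax theorem \cite[Theorem 3.11.5]{vdvw} states that, in a one-dimensional locally asymptotically normal model with information $i>0$ and a target with derivative $\dot\psi$, the left side of (ii) is at least $\dot\psi^2/i$. Applied to the multiples of a fixed $h$, it gives the lower bound $(\E[\phi h])^2/\|\cA h\|^2$. Let $h$ tend to $h^*$ in $L^2$ through bounded centered functions. If $V(\phi)>0$, the bound tends to $V(\phi)$ by Lemma~\ref{lem:eif}. If $V(\phi)=0$, there is nothing to prove. This establishes (ii).

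\paragraph{Step 5: exposure means.} The variable $r'=\mu-\psi+w^*(\phi-\mu)$ is admissible in \eqref{eq:V}. By Theorem~\ref{th:riccati}, its second moment is the right side of (iii).

If $\bX$ and $Y$ are independent given $\bM$, then $h^\circ$ depends only on $(\bM,Y)$, and $\E[h^\circ(\phi-\mu)\,|\,O]=0$. By \eqref{eq:self}, $r'=\cA h'$ with $h'=\mu-\psi+h^\circ(\phi-\mu)$. The last paragraph of the proof of Lemma~\ref{lem:eif}, applied to $r'$ and $h'$, shows that $r'$ attains the infimum in \eqref{eq:V}. \qed

\end{document}
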